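\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}

\begin{document}
\title[Uniform approximation for arbitrary targets and rates]{Uniform Diophantine approximation in continued fractions: arbitrary targets and arbitrary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the Gauss map. We determine the Hausdorff dimension of
$$\U(y,\psi)=\big\{x\in[0,1)\colon \forall N\gg1,\ \exists\, n\in[1,N] \text{ with } |T^nx-y|<\psi(N)\big\}$$
for every $y\in[0,1]$ and every positive function $\psi$. The answer is a variational formula in which $y$ enters only through the denominators of its convergents. It shows that a formula of Tan and Zhou for quadratic irrationals holds for every target with a L\'evy constant, and it gives different closed formulae for other targets. For irrational targets, the points of exact uniform order $\psi$ have the same dimension as $\U(y,\psi)$.
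\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Uniform Diophantine approximation}
By Dirichlet's theorem, for each real $x$ and each integer $N\ge1$, some multiple $nx$ with $1\le n\le N$ lies within $1/N$ of an integer. Such a statement is called uniform, because it holds for every $N$. Its asymptotic counterpart asks only for infinitely many good approximations. Both questions can be put for the orbits of a dynamical system.

We consider the Gauss map $T(x)=1/x \bmod 1$, $T(0)=0$. For $y\in[0,1]$ and $\psi\colon\N\to(0,\infty)$, let
$$\U(y,\psi)=\big\{x\in[0,1)\colon \forall N\gg1,\ \exists\, n\in[1,N] \text{ with } |T^nx-y|<\psi(N)\big\}.$$
The asymptotic problem for $T$ was studied by Li, Wang, Wu \& Xu \cite{LWWX}. Criteria for uniform approximation sets to have zero or full measure can be found in \cite{KKP,KKR}.

The Hausdorff dimension of such sets was computed by Bugeaud \& Liao \cite{BL} for $\beta$-transformations, with target $0$ and exponential rates. In that setting Wu \cite{Wu} treated general targets, and Wu \& Zheng \cite{WZ} gave bounds for general rates. Wang \& Li \cite{WL} treated a fixed point of a subshift with specification. For finite conformal iterated function systems, Zhang \cite{Zh} obtained upper and lower bounds for targets whose codings satisfy a condition restricting self-overlaps.

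For the Gauss map we know of dimension results for two kinds of target. Fang, Moreira \& Zhang \cite{FMZ} treated eventual lower bounds on the largest of the first $N$ partial quotients, which corresponds to $y=0$. Tan \& Zhou \cite{TZ} treated quadratic irrationals $y$ and the rates $\psi(N)=|I_N(y)|^{\hat\nu}$, where $I_N(y)$ is the basic interval of order $N$ containing $y$. For these rates we write $\U(y,\hat\nu)$. Let
$$P(s)=\lim_{n\to\infty}\frac1n\log\sum_{a_1,\ldots,a_n\in\N}q_n(a_1,\ldots,a_n)^{-2s}\qquad(s>1/2)$$
be the pressure function, and let $g=\lim_n n^{-1}\log q_n(y)$ be the L\'evy constant of $y$. For quadratic $y$ and $0<\hat\nu<1$, their theorem says that $\dim_H\U(y,\hat\nu)$ is the root of
\begin{equation}\label{eTZ}
P(s)=\frac{8g\hat\nu}{(1-\hat\nu)^2}\,s .
\end{equation}
(We normalize the equation according to the pre-dimensional numbers of \cite[Section 2.2]{TZ}. Our references are to the arXiv version of that paper.)

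We remove all assumptions on $y$ and on $\psi$. Three difficulties arise. The sequence $\log q_n(y)$ may grow irregularly. When $y$ has large partial quotients, a ball around $y$ need not resemble a basic interval. Finally, the blocks of digits forced by successive visits to $y$ may overlap.

Write $y=[b_1,b_2,\ldots]$ and $Q_j=q_j(y)$, with $Q_0=1$. For rational $y$ we fix a finite expansion, where $0$ has the empty expansion and $1=[1]$, and $j$ runs only up to its length. For $u\ge0$ put
$$\ell(u)=\ell_y(u)=\max\{j\colon 2\log Q_j\le u\},\qquad h(u)=h_y(u)=\min_j|u-2\log Q_j|.$$
Let $S=(0,\frac12)\cup(\frac12,1)$. For $s\in S$ define
\begin{align*}
A_s(u)&=\frac{su}{P(s)}, & B_s(u)&=\ell(u)+\frac{su-(1-s)h(u)}{P(s)} &&\text{if } s>\tfrac12,\\
A_s(u)&=\frac{\log(1+u)}{\log(1/s-1)}, & B_s(u)&=\ell(u) &&\text{if } s<\tfrac12 .
\end{align*}
Put $\Psi(N)=\max_{n\le N}\log^+(1/\psi(n))$. We call $s\in S$ \emph{admissible} if there are positive integers $N_1<N_2<\cdots$ such that
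\begin{equation}\label{eadm}
A_s\big(\Psi(N_{k+1})\big)+\sum_{j=1}^kB_s\big(\Psi(N_j)\big)\le N_k\qquad\text{for all }k\ge1.
\end{equation}
It suffices to check this for large $k$, since initial terms may be deleted. Let $s(y,\psi)$ be the supremum of the admissible numbers, with $\sup\emptyset=0$.

\begin{thm}\label{T1}
For every $y\in[0,1]$ and every $\psi\colon\N\to(0,\infty)$,
$$\dim_H\U(y,\psi)=s(y,\psi).$$
\end{thm}

Condition \eqref{eadm} describes a schedule in which the orbit comes within $e^{-\Psi(N_{k+1})}$ of $y$ by time $N_k$. The term $A_s$ is the number of unconstrained partial quotients needed to compensate for this visit in dimension $s$. The terms $B_s$ measure the time consumed by the earlier visits.

The proof also controls uncountable unions and exact orders of approximation. For irrational $y$, define as in \cite{TZ}
\begin{align*}
\hat\nu(x)&=\sup\{\hat\nu\ge0\colon x\in\U(y,\hat\nu)\},\\
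\nu(x)&=\sup\{\nu\ge0\colon |T^nx-y|<|I_n(y)|^\nu\text{ for infinitely many }n\},
\end{align*}
and let $E(\hat\nu)=\{x\colon\hat\nu(x)=\hat\nu\}$ and $E(\hat\nu,\nu)=\{x\in E(\hat\nu)\colon\nu(x)=\nu\}$.

\begin{thm}\label{T2}
{\rm(1)} For every $y\in[0,1]$ and every family $\mathcal F$ of positive functions, countable or not,
$$\dim_H\bigcup_{\psi\in\mathcal F}\U(y,\psi)=\sup_{\psi\in\mathcal F}s(y,\psi).$$

{\rm(2)} If $y$ is irrational and $\inf\psi=0$, then
$$\dim_H\Big(\U(y,\psi)\setminus\bigcup_{0<c<1}\U(y,c\psi)\Big)=s(y,\psi).$$

{\rm(3)} If $y$ is irrational and $0<\hat\nu<\infty$, then
$$\dim_HE(\hat\nu)=\dim_H\{x\colon\hat\nu(x)\ge\hat\nu\}=\sup\Big\{s(y,\psi)\colon \lim_{N\to\infty}\frac{\log\psi(N)}{\log|I_N(y)|}=\hat\nu\Big\}.$$
\end{thm}

\subsection{Explicit formulae}
We first identify the extremal targets and solve \eqref{eadm} for exponential rates. All roots below are taken in $(\frac12,1)$, where they exist and are unique.

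\begin{thm}\label{T3}
{\rm(1)} For all $y$ and $\psi$,
$$\dim_H\U\big(\tfrac{\sqrt5-1}2,\psi\big)\le\dim_H\U(y,\psi)\le\dim_H\U(0,\psi),$$
with equality on the right for every rational $y$.

In {\rm(2)} and {\rm(3)} assume that $-N^{-1}\log\psi(N)\to\tau\in(0,\infty)$.

{\rm(2)} Let $y$ be irrational with $n^{-1}\log Q_n\to g\in(0,\infty]$. If $g=\infty$, assume also that $\log Q_{n+1}\sim\log Q_n$. For $\tau<2g$, the dimension of $\U(y,\psi)$ is the root of
$$P(s)=\frac{4\tau s}{(1-\tau/(2g))^2}.$$
It is at most $\frac12$ for $\tau=2g$, and it is $0$ for $\tau>2g$.

{\rm(3)} For rational $y$, the dimension of $\U(y,\psi)$ is the root of $P(s)=\tau(\sqrt s+\sqrt{2s-1})^2$.
\end{thm}

For example, the target $y=e-2$ has $g=\infty$ and leads to $P(s)=4\tau s$. The case $y=0$ of (3) belongs to \cite{FMZ}. Next we return to the sets of Tan \& Zhou.

\begin{thm}\label{T4}
Let $y$ be irrational.

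{\rm(1)} If $\hat\nu\ge1$, then $\dim_H\U(y,\hat\nu)=0$.

{\rm(2)} If $y$ has a finite L\'evy constant $g$ and $0<\hat\nu<1$, then $\dim_H\U(y,\hat\nu)=\dim_HE(\hat\nu)$ is the root of \eqref{eTZ}.

{\rm(3)} Let $\varphi=\frac{1+\sqrt5}2$. If $\log Q_n\sim\exp(n^\gamma)$ with $0<\gamma<1$, and $0<\hat\nu<1$, then
$$\dim_H\U(y,\hat\nu)=\begin{cases}
\frac12,&\gamma<\varphi^{-2},\\[2pt]
\Big(1+\exp\big(\varphi^{-1}|\log\hat\nu|^{-\varphi}\big)\Big)^{-1},&\gamma=\varphi^{-2},\\[2pt]
0,&\gamma>\varphi^{-2}.
\end{cases}$$
\end{thm}

\begin{thm}\label{T5}
Let $y$ be irrational with a finite L\'evy constant $g$, and let $0\le\hat\nu\le\nu\le\infty$. If $0<\nu<\infty$ and $\hat\nu<\frac\nu{1+\nu}$, then $\dim_HE(\hat\nu,\nu)$ is the root of
$$P(s)=\frac{2g\nu^2}{\nu-\hat\nu-\nu\hat\nu}\,s .$$
The dimension is $1$ if $\nu=0$. It is $\frac12$ if $0<\nu<\infty$ and $\hat\nu=\frac\nu{1+\nu}$, or if $\nu=\infty$ and $\hat\nu\le1$. In all other cases it is $0$.
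\end{thm}

We add some remarks.
\begin{itemize}
\item By L\'evy's theorem, Theorems \ref{T4}(2) and \ref{T5} apply to almost every $y$, with $g=\pi^2/(12\log2)$. For quadratic $y$ they are due to \cite{TZ}. Targets as in Theorem \ref{T4}(3) are given by $b_n=\lceil\exp(e^{n^\gamma}-e^{(n-1)^\gamma})\rceil$.
\item Theorem \ref{T4}(1) corrects an endpoint in \cite[Theorem 1.1]{TZ}, where the value $\frac12$ is given for $\U(y,1)$. By Theorems \ref{T2}(3), \ref{T3}(2) and \ref{T5}, that value is the right one for $E(1)$.
\item The use of record times comes from \cite{BL,TZ}, and the insertion of a separating digit from \cite{TZ}. Letting a large partial quotient range over an interval is an idea of Wang \& Wu \cite{WW}. Below dimension $\frac12$ our arguments build on those of {\L}uczak \cite{Lu} and of Fan, Liao, Wang \& Wu \cite{FLWW}. The main new ingredients are Lemma \ref{Lball} and Proposition \ref{Pup}, which allow arbitrary centres and overlapping visits.
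\end{itemize}

\section{Preliminaries}

We write $t^+=\max\{t,0\}$. The notation $f\ll f'$ means $f\le Cf'$ for a constant $C$, and $f\asymp f'$ means $f\ll f'\ll f$.

\subsection{Properties of continued fractions}
For a word $w\in\N^n$ let $p(w)/q(w)=[w_1,\ldots,w_n]$, let $\phi_w(z)=[w_1,\ldots,w_n+z]$, and let $I(w)=\phi_w([0,1])$. The empty word has $p=0$, $q=1$ and $\phi_w(z)=z$. The following facts are classical \cite{Kh}:
\begin{gather}
q(v)q(w)\le q(vw)\le2q(v)q(w),\qquad q(w)\ge w_1\cdots w_n,\qquad q(w)^2\ge2^{n-1},\label{eq}\\
\frac1{4q(w)^2}\le|\phi_w'|\le\frac1{q(w)^2}\ \text{ on }[0,1],\qquad \frac1{2q(w)^2}\le|I(w)|\le\frac1{q(w)^2},\label{eI}\\
\frac1{2q(wa)}\le|q(w)z-p(w)|\le\frac1{q(wa)}\qquad(a\in\N,\ z\in I(wa)).\label{eapp}
\end{gather}
Since $Q_0=1$ and $Q_{j+2}\ge2Q_j$, we have for $0\le u\le v$
\begin{equation}\label{elip}
0\le\ell(v)-\ell(u)\ll v-u+1,\qquad|h(v)-h(u)|\le v-u,\qquad0\le h(u)\le u.
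\end{equation}
If the expansion of $y$ ends with $b_j$, we set $b_{j+1}=Q_{j+1}=\infty$. Then in all cases, with $\ell=\ell(u)$,
\begin{equation}\label{eh}
e^{h(u)}=\min\{e^uQ_\ell^{-2},\ e^{-u}Q_{\ell+1}^2\}.
\end{equation}

\begin{lem}\label{Lstab}
Let $y,z\in[0,1]$, $u\ge0$ and $r=e^{-u}$.

{\rm(1)} We have
$$\tfrac12e^{-h_y(u)/2}\le\min_{q\in\N,\,p\in\mathbb Z}\max\{qr^{1/2},|qy-p|r^{-1/2}\}\le e^{-h_y(u)/2}.$$

{\rm(2)} If $|z-y|\le r$, then $z$ and $y$ have the same first $(\ell_y(u)-6)^+$ partial quotients. Moreover $|\ell_z(u)-\ell_y(u)|\le6$ and $|h_z(u)-h_y(u)|\le\log16$.
\end{lem}

\begin{proof}
(1) Let $\ell=\ell_y(u)$, and let $p_\ell/Q_\ell$ be the $\ell$-th convergent of $y$. By \eqref{eapp} and \eqref{eh}, the maximum for the pair $(p_\ell,Q_\ell)$ lies between the stated bounds. Multiples of this pair give larger values. For any other pair,
$$1\le|pQ_\ell-qp_\ell|\le q|Q_\ell y-p_\ell|+Q_\ell|qy-p|\le qr^{1/2}+|qy-p|r^{-1/2},$$
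so the maximum is at least $\frac12$.

(2) Suppose that $j=\ell-6\ge1$. The number $[b_{j+1},b_{j+2},\ldots]$ is at distance at least $1/(b_{j+1}+1)$ from $0$ and at least $1/(b_{j+2}+2)$ from $1$. By \eqref{eI}, the distance from $y$ to the endpoints of $I(b_1,\ldots,b_j)$ is at least
$$\frac1{12Q_j^2b_{j+1}b_{j+2}}\ge\frac1{12Q_{j+2}^2}\ge\frac{16}{12Q_\ell^2}>r.$$
Thus $z$ is interior to this interval. This proves the first claim and gives $\ell_z(u)\ge\ell_y(u)-6$. The reverse inequality follows by symmetry. Replacing $y$ by $z$ changes the minimum in (1) by a factor at most $2$, which gives the last claim.
\end{proof}

By a \emph{range} we mean a finite nonempty set $J$ of consecutive positive integers. We put
$$\delta(J)=\Big|\bigcup_{a\in J}I(a)\Big|=\frac{\#J}{\min J\,(\max J+1)}.$$

\begin{lem}\label{Lmass}
Let $H\ge1$, and let $J_1,J_2,\ldots$ be ranges with $\max J_n\le H\min J_n$. Let $0<\sigma\le1$ and $Z_n=\sum_{w\in J_1\times\cdots\times J_n}q(w)^{-2\sigma}$. If
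\begin{equation}\label{emass}
\inf_nZ_n\,\delta(J_{n+1})^\sigma>0,
\end{equation}
then $K=\{x\colon a_n(x)\in J_n\text{ for all }n\}$ has Hausdorff dimension at least $\sigma$.
\end{lem}

\begin{proof}
For each $w\in J_1\times\cdots\times J_N$ place the mass $q(w)^{-2\sigma}/Z_N$ at a point of $K\cap I(w)$. Let $\mu$ be a weak limit point of these probability measures on the compact set $K$. By \eqref{eq}, $\mu(I(w))\le4q(w)^{-2\sigma}/Z_n$ for words $w$ of length $n$. Since $Z_n\gg1$, the measure $\mu$ has no atoms.

Let $U$ be an interval containing at least two points of $K$. Let $w$, of length $n$, be the longest common prefix of the points of $K\cap U$. Put $m=\#J_{n+1}$ and $\delta=\delta(J_{n+1})$. Choose $x,x'\in K\cap U$ at which $a_{n+1}$ is least and greatest, and put $d=a_{n+1}(x')-a_{n+1}(x)\in[1,m]$. Since $\delta(J_{n+2})\le H/(H+1)$,
$$\frac1{T^nx'}-\frac1{T^nx}\ge d-\frac H{H+1}\ge\frac d{H+1}.$$
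Hence $|U|\gg q(w)^{-2}\delta d/m$. On the other hand, each $I(wa)$ with $a\in J_{n+1}$ has mass $\ll q(w)^{-2\sigma}/(mZ_n)$, and $d+1$ of them cover $K\cap U$. By \eqref{emass},
$$\mu(U)\ll\frac dm\cdot\frac{q(w)^{-2\sigma}}{Z_n}\ll\Big(\frac dm\,q(w)^{-2}\delta\Big)^\sigma\ll|U|^\sigma.$$
The mass distribution principle \cite{Fa} completes the proof.
\end{proof}

\subsection{Pressure function and admissible numbers}
The function $P$ is continuous and strictly decreasing on $(\frac12,1]$, with $P(1)=0$ and $P(s)\to\infty$ as $s\downarrow\frac12$ \cite{KS}. Let $P_H$ be defined like $P$, with digits restricted to $\{1,\ldots,H\}$. Then $P_H(s)\uparrow P(s)$ as $H\to\infty$ \cite{MU}. For $\frac12<s\le1$, \eqref{eq} and subadditivity give
\begin{equation}\label{eP}
\sum_{w\in\N^n}q(w)^{-2s}\le4e^{nP(s)},\qquad\sum_{w\in\{1,\ldots,H\}^n}q(w)^{-2s}\ge e^{nP_H(s)}.
\end{equation}
By \eqref{elip}, $A_s$ and $B_s$ are nonnegative and nondecreasing, and $B_s\ge\ell$. If $s'<s$ lie in the same component of $S$, then
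\begin{equation}\label{emono}
B_{s'}\le B_s\quad\text{and}\quad A_{s'}=\kappa A_s\ \text{ for a constant }\kappa<1.
\end{equation}

The next lemma explains the definition of $B_s$. We stress that it holds for all $n$, including those smaller than $\ell(u)$.

\begin{lem}\label{Lball}
Let $\frac12<s<1$. Let $\mathcal D_n(u)$ be the set of words of length $n$ that begin the expansion of an irrational $z\in[0,1]$ with $|z-y|\le e^{-u}$. Then, uniformly in $n\ge1$ and $u\ge0$,
$$\sum_{w\in\mathcal D_n(u)}q(w)^{-2s}\ll\exp\big(P(s)\,(n-B_s(u))^+\big).$$
\end{lem}

\begin{proof}
Write $r=e^{-u}$, $\ell=\ell(u)$ and $h=h(u)$. If $n\le\ell+7$, Lemma \ref{Lstab}(2) prescribes all but at most the last $13$ digits, so the sum is bounded.

Let $n>\ell+7$. For $z$ as in the statement, let $v$ be its prefix of length $\ell_z(u)$ and let $a$ be the next digit. Then $I(v)$ meets $[y-r,y+r]$, has length at least $r/2$, and has order within $6$ of $\ell$. So only boundedly many words $v$ occur. Fix one, and write $p=p(v)$, $q=q(v)$. Each $I(va)$ that occurs has length less than $r$, and hence lies in $[y-2r,y+2r]$. By \eqref{eI} and \eqref{eapp}, summing over the digits $a$ that occur,
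$$\sum_aq(va)^{-2s}\le2\int_{y-2r}^{y+2r}|qz-p|^{2s-2}\,dz\ll r\max\{qr,|qy-p|\}^{2s-2}.$$
For the second inequality, use $|qz-p|\ge|qy-p|/2$ if $|qy-p|\ge4qr$. Otherwise bound the integral by $q^{2s-2}\int_{-6r}^{6r}|t|^{2s-2}dt$. By Lemma \ref{Lstab}(1), the right side is $\ll r^se^{(1-s)h}$. Every word of $\mathcal D_n(u)$ extends one of the words $va$, so \eqref{eP} bounds the whole sum by a constant times
$$r^se^{(1-s)h}e^{(n-\ell)P(s)}=\exp\big(P(s)(n-B_s(u))\big).\qedhere$$
\end{proof}

We also need to know that bounded errors in $B_s$ are harmless.

\begin{lem}\label{Lthin}
Let $\Psi$ be unbounded, let $s\in S$, and let $c\ge0$ satisfy $B_s(u)\ge c$ for all large $u$. Suppose that $N_1<N_2<\cdots$ satisfy
\begin{equation}\label{eweak}
A_s(\Psi(N_{k+1}))+\sum_{j\le k}\big(B_s(\Psi(N_j))-c\big)\le N_k+O(1).
\end{equation}
Then for every $s'<s$ in the same component of $S$ there is a subsequence $(N_k')$ with
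\begin{equation}\label{estrong}
A_{s'}(\Psi(N'_{k+1}))+\sum_{j\le k}B_{s'}(\Psi(N'_j))+k^2\le N'_k\qquad(k\ge1).
\end{equation}
In particular $s(y,\psi)\ge s$.
\end{lem}

\begin{proof}
The sequence $\alpha_k=A_s(\Psi(N_k))$ is nondecreasing and unbounded. Let $k_1<k_2<\cdots$ be the indices $k$ with $\lfloor\alpha_{k+1}^{1/3}\rfloor>\lfloor\alpha_k^{1/3}\rfloor$. Then $\lfloor\alpha_{k_{i+1}}^{1/3}\rfloor=\lfloor\alpha_{k_i+1}^{1/3}\rfloor\ge i$, so $\alpha_{k_i+1}\sim\alpha_{k_{i+1}}\ge i^3$. With $\kappa$ as in \eqref{emono}, we obtain
$$\alpha_{k_i+1}-\kappa\alpha_{k_{i+1}}-ci-i^2\to\infty.$$
Apply \eqref{eweak} with $k=k_i$, and drop the summands with $j\notin\{k_1,\ldots,k_i\}$. All but finitely many of these are nonnegative. This gives \eqref{estrong} for $N_i'=N_{k_i}$ and all large $i$. It remains to delete finitely many terms.
\end{proof}

\section{Proof of Theorem \ref{T1}: Upper bound}

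If $\inf\psi>0$, then $\U(y,\psi)$ has full measure by ergodicity, and every $s\in S$ is admissible (take $N_k=Ck$ with $C$ large). So in this section and the next we assume that $\Psi$ is unbounded. Put
$$M_N(x)=\max_{1\le n\le N}\log\frac1{|T^nx-y|}\in[0,\infty].$$
For large $N$ we have $\Psi(N)=-\log\psi(n)$ for some $n\le N$ that tends to infinity with $N$. As $M_N$ is nondecreasing, it follows that for every $c>0$
\begin{equation}\label{eU}
\U(y,c\psi)=\{x\colon M_N(x)>\Psi(N)-\log c\ \text{ for all large }N\}.
\end{equation}
Let $X$ be the set of irrational $x$ for which $M_N(x)$ is always finite and tends to infinity. The set $X'$ of points outside $X$ with $M_N(x)\to\infty$ is countable, and $\U(y,\psi)\subset X\cup X'$.

Let $c_0=6$ if $y$ is irrational, and let $c_0$ be the length of the expansion of $y$ otherwise. In both cases $\ell(u)\ge c_0$ for large $u$. The next statement does not involve $\psi$.

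\begin{prop}\label{Pup}
For each $s\in S$ there is a set $X_s$ with $\dim_HX_s\le s$ and the following property. For every $x\in X\setminus X_s$ there are integers $1=n_1<n_2<\cdots$ such that the numbers $v_k=M_{n_{k+1}-1}(x)$ satisfy $M_{n_k}(x)\sim v_k$ and
\begin{equation}\label{ebudget}
A_s(v_k)\le\sum_{j<k}\big(n_{j+1}-n_j-B_s(v_j)+c_0\big)^++O(1).
\end{equation}
The implied constant may depend on $x$.
\end{prop}

\begin{proof}
In each case we specify $(n_k)$, and let $X_s$ be the set of $x\in X$ for which \eqref{ebudget} fails.

\smallskip
\underline{\textsc{Case 1:} $s>\frac12$.}
Let $n_{k+1}$ be the first $n$ with $\lfloor\sqrt{M_n(x)}\rfloor>\lfloor\sqrt{M_{n_k}(x)}\rfloor$, and put $i_k=\lfloor\sqrt{M_{n_k}(x)}\rfloor$. Then
$$0\le i_1<i_2<\cdots,\qquad|T^{n_k}x-y|\le e^{-i_k^2},\qquad i_k^2\le M_{n_k}(x)\le v_k<(i_k+1)^2.$$
Fix $\sigma\in(s,1)$. Call a tuple $(1=n_1<\cdots<n_k;\ 0\le i_1<\cdots<i_k)$ \emph{bad} if
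$$F:=\sum_{j<k}\big(n_{j+1}-n_j-B_\sigma(i_j^2)\big)^+\le\frac{s\,i_k^2}{P(\sigma)}.$$
Consider a bad tuple with $i_k=i$. The points whose sequences begin with this tuple are covered by the sets
$$\phi_w\big([0,1]\cap[y-e^{-i^2},y+e^{-i^2}]\big),\qquad w\in\N\times\prod_{j<k}\mathcal D_{n_{j+1}-n_j}(i_j^2).$$
By \eqref{eq}, \eqref{eI} and Lemma \ref{Lball}, the $\sigma$-th powers of their diameters sum to at most
$$C^ke^{P(\sigma)F-\sigma i^2}\le C^ke^{-(\sigma-s)i^2},$$
where $C=C(\sigma)$. We have $k\le i+1$ and $n_k\le1+F+kB_\sigma(i^2)=O(i^3)$. So there are $e^{O(i\log i)}$ bad tuples with $i_k=i$. Since $\sum_ie^{O(i\log i)-(\sigma-s)i^2}<\infty$, the points with infinitely many bad initial tuples form an $\mathcal H^\sigma$-null set.

For every other $x\in X$ and all large $k$,
$$A_s(v_k)\le\frac{s(i_k+1)^2}{P(s)}\le\frac{s\,i_k^2}{P(\sigma)}<\sum_{j<k}\big(n_{j+1}-n_j-B_\sigma(i_j^2)\big)^+.$$
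Now $B_\sigma(u)-B_s(u)\ge(\sigma-s)u/P(s)$, while $B_s(v_j)-B_s(i_j^2)=O(i_j+1)$ by \eqref{elip}. Hence $B_\sigma(i_j^2)\ge B_s(v_j)$ for large $j$, and \eqref{ebudget} follows. Thus $\dim_HX_s\le\sigma$, and we let $\sigma\downarrow s$.

\smallskip
\underline{\textsc{Case 2:} $s<\frac12$.}
Let $n_{k+1}$ be the first $n$ with $M_n(x)>M_{n_k}(x)$, so that $|T^{n_k}x-y|=e^{-v_k}$. Put $l_k=(\ell(v_k)-c_0)^+$. By Lemma \ref{Lstab}(2), the positions in $(n_k,n_k+l_k]$ carry the digits $b_1,\ldots,b_{l_k}$. For rational $y$ all these intervals are empty. Call a position \emph{free} if it lies in none of them. Let $F_n$ be the number of free positions $i\le n$, and let $G_n$ be the sum of $\log a_i(x)$ over these positions. Since $n_k+l_k$ is increasing,
\begin{equation}\label{eF}
F_{n_k}=1+\sum_{j<k}(n_{j+1}-n_j-l_j)^+.
\end{equation}

The \emph{$n$-pattern} of $x$ is the word $(a_1(x),\ldots,a_n(x))$ with each free digit replaced by a star. From the intervals $(n_k,n_k+l_k]\cap(0,n]$ select a minimal subfamily with the same union. No point lies in three of its members. So their total length is at most $2n$, and at most two of them are truncated at $n$. For irrational $y$ we have $l_k\to\infty$, and hence the subfamily has $o(n)$ members. No member contains another, so the set of left endpoints and the set of right endpoints determine the subfamily, and with it the pattern. Consequently, for each $\varepsilon>0$ there are sets $\mathcal P_n$ of patterns, with $\#\mathcal P_n\ll e^{\varepsilon n}$, such that the $n$-pattern of each $x\in X$ lies in $\mathcal P_n$ for all large $n$.

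Put $\theta=1/s-1>1$. Fix $s<\sigma<\sigma'$ and $0<\varepsilon<(\sigma'-\sigma)\log2$. Let $C=\sigma^{-1}\log\zeta(\sigma/s)$, where $\zeta$ is the Riemann zeta function. Suppose that $\pi\in\mathcal P_n$ has $F$ stars and that $w$ is obtained by filling them with digits whose logarithms sum to $G$. Set
$$R(\pi,w)=\exp\big(-(\theta-1)G-CF\big)\le1.$$
Since $q(w)\ge e^G$ and $\theta+1=1/s$, for each $\pi$ we have
$$\sum_w\big(R(\pi,w)q(w)^{-2}\big)^\sigma\le\zeta(\sigma/s)^{-F}\sum_we^{-(\sigma/s)G}=1.$$
Using $q(w)^2\ge2^{n-1}$, we deduce that
$$\sum_n\sum_{\pi\in\mathcal P_n}\sum_w\big(R(\pi,w)q(w)^{-2}\big)^{\sigma'}\ll\sum_ne^{\varepsilon n}2^{-(n-1)(\sigma'-\sigma)}<\infty.$$
The points $x\in I(w)$ for which $T^nx$ is within $R(\pi,w)$ of $0$ or of $y$ are covered by two intervals of length at most $2R(\pi,w)q(w)^{-2}$. Therefore every $x\in X$ outside an $\mathcal H^{\sigma'}$-null set satisfies
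\begin{equation}\label{eluc}
\max\Big\{\log a_{n+1}(x),\ \log\frac1{|T^nx-y|}\Big\}\le(\theta-1)G_n+CF_n\qquad\text{for all large }n.
\end{equation}
For such $x$ and $n$, if $n+1$ is free then $F_{n+1}=F_n+1$ and
$$G_{n+1}\theta^{-F_{n+1}}\le G_n\theta^{-F_n}+CF_n\theta^{-F_n-1}.$$
If $n+1$ is not free, neither $F_n$ nor $G_n$ changes. As $\sum_ff\theta^{-f}<\infty$, we obtain $G_n=O(\theta^{F_n})$. Now \eqref{eluc} gives $1+v_k=O(\theta^{F_{n_k}})$, which by \eqref{eF} is \eqref{ebudget}. Finally let $\sigma'\downarrow s$.
\end{proof}

A vanishing summand in \eqref{ebudget} corresponds to two visits that overlap or are too close together. We now merge such visits.

\begin{cor}\label{Cup}
If $s\in S$ and $s>s(y,\psi)$, then $\U(y,\psi)\subset X_s\cup X'$. Hence $\dim_H\U(y,\psi)\le s(y,\psi)$.
\end{cor}

\begin{proof}
Suppose that $x\in\U(y,\psi)\cap X\setminus X_s$. Since $v_k\to\infty$, infinitely many summands in \eqref{ebudget} are positive. Let $j_1<j_2<\cdots$ be their indices, and put $N_i=n_{j_i+1}-1$. Taking $k=j_{i+1}$ in \eqref{ebudget} gives
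$$A_s(v_{j_{i+1}})+\sum_{p\le i}\big(B_s(v_{j_p})-c_0\big)\le\sum_{p\le i}(n_{j_p+1}-n_{j_p})+O(1)\le N_i+O(1).$$
By \eqref{eU}, $v_{j_i}=M_{N_i}(x)>\Psi(N_i)$ for large $i$. So \eqref{eweak} holds with $c=c_0$. Lemma \ref{Lthin} gives $s(y,\psi)\ge s$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}: Lower bound}

We construct blocks of digits that realize one visit, assemble them into a Cantor set, and then choose the times of the visits.

\subsection{Blocks}

\begin{lem}\label{Lblock}
For $0<\varepsilon<1$ there is an integer $C(\varepsilon)$ with the following property. For every sufficiently large $u$ there is a product $\mathcal W=J_1\times\cdots\times J_L$ of ranges, with $\max J_i\le2\min J_i$ and $L\le\ell(u)+C(\varepsilon)$, such that:

{\rm(1)} For all $0<\sigma\le1$ and $0\le i<L$,
$$\sum_{w\in\mathcal W}q(w)^{-2\sigma}\ge u^{-3}e^{-\sigma u+(1-\sigma)h(u)},\qquad\delta(J_{i+1})^\sigma\!\!\sum_{v\in J_1\times\cdots\times J_i}\!\!q(v)^{-2\sigma}\ge\tfrac12u^{-3}e^{-\sigma u}.$$

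{\rm(2)} Every irrational $z$ that begins with a word of $\mathcal W$ satisfies $|z-y|<e^{-u}$. If $y$ is irrational, it also satisfies $|T^iz-y|>(1-\varepsilon)e^{-u}$ for $0\le i<L$.
\end{lem}

\begin{proof}
Choose $y'\in[0,1]$ with $|y'-y|=(1-\varepsilon/2)e^{-u}$, and put $u'=u+\log(11/\varepsilon)$. By Lemma \ref{Lstab}(2) and \eqref{elip}, the numbers $\ell'=\ell_{y'}(u')$ and $h'=h_{y'}(u')$ differ from $\ell(u)$ and $h(u)$ by $O_\varepsilon(1)$. Let $w'$ be the prefix of $y'$ of length $\ell'$, and let $b\le\infty$ be the next partial quotient. Write $y'=\phi_{w'}(\eta)$ and $\rho=e^{-u'}q(w')^2\le1$. Then $\rho b^2>\frac14$ by the definition of $\ell'$, and $e^{h'}\asymp\min\{1/\rho,\rho b^2\}$ by \eqref{eh}. Let $J=\{a_0,\ldots,a_0+m-1\}$, where
$$a_0=m=\lceil1/\rho\rceil\quad\text{if }\rho b\ge1,\qquad\qquad a_0=b,\ \ m=\lceil\rho b^2\rceil\quad\text{if }\rho b<1.$$
In both cases $m\le a_0$, $m\asymp e^{h'}$, and $q(w'a)^2\asymp e^{u'+h'}$ for $a\in J$. In the first case $\eta$ and all $I(a)$, $a\in J$, lie in $[0,\rho]$. In the second they lie in $[1/(b+m),1/b]$, whose length is at most $m/b^2\le5\rho$. So by \eqref{eI}, every $z\in I(w'a)$ satisfies $|z-y'|\le5e^{-u'}<\frac\varepsilon2e^{-u}$, and hence
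\begin{equation}\label{eann}
(1-\varepsilon)e^{-u}<|z-y|<e^{-u}.
\end{equation}

Choose a positive integer $d\le\ell(u)+1$ different from $b_1,\ldots,b_{\ell(u)}$, and let $\mathcal W=\{w'ad\colon a\in J\}$. Its length is $L=\ell'+2\le\ell(u)+C$, with $C=C(\varepsilon)$. Since $d=O(u)$, the first inequality in (1) holds for large $u$.

For $v\in J_1\times\cdots\times J_i$, the interval $\bigcup_{a\in J_{i+1}}I(va)$ has length at most $q(v)^{-2}\delta(J_{i+1})$. These intervals cover all $I(w)$, $w\in\mathcal W$. By the first inequality with $\sigma=1$, their total length is at least $\frac12u^{-3}e^{-u}$. The second inequality follows from the subadditivity of $t\mapsto t^\sigma$.

It remains to prove the last claim of (2). If $C+6\le i<L$, then $T^iz$ has the digit $d$ at position $L-i\le\ell(u)-6$. So $|T^iz-y|>e^{-u}$ by Lemma \ref{Lstab}(2). If $i<C+6$, then for large $u$ the point $z$ begins with $b_1,\ldots,b_i$. Hence $|T^iz-y|\ge|z-\xi_i|$, where $\xi_i=\phi_{b_1\ldots b_i}(y)$ does not depend on $u$. Either $\xi_i=y$, or $|\xi_i-y|>2e^{-u}$ for large $u$. In both cases \eqref{eann} gives the claim.
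\end{proof}

\subsection{The Cantor set}

\begin{prop}\label{Plow}
Let $s\in S$. Let $(u_k)$ be nonnegative, nondecreasing and unbounded, and let $(t_k)$ be integers such that, for all large $k$,
\begin{equation}\label{esched}
t_{k+1}-t_k>\ell(u_k)+k,\qquad A_s(u_k)+\sum_{j<k}\big(B_s(u_j)+j\big)\le t_k.
\end{equation}
Then there is a set of irrationals, of dimension at least $s$, whose points satisfy $M_{t_k}(x)>u_k$ for all large $k$. If $y$ is irrational, they also satisfy $M_{t_{k+1}-1}(x)\le u_k+o(1)$.
\end{prop}

\begin{proof}
Choose $k_0$, and $\varepsilon_k\to0$ slowly enough, so that for $k\ge k_0$ the inequalities \eqref{esched} hold, Lemma \ref{Lblock} applies to $(\varepsilon_k,u_k)$, and $C(\varepsilon_k)\le k$. Place the ranges of the resulting block, of length $L_k\le\ell(u_k)+k$, at the positions $t_k+1,\ldots,t_k+L_k$. The remaining positions form \emph{gaps}, and consecutive blocks are separated by a nonempty gap. Let $F_k$ be the number of gap positions up to $t_k$. Then $F_k$ is strictly increasing and
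\begin{equation}\label{egap}
F_k\ge t_k-\sum_{j<k}(\ell(u_j)+j).
\end{equation}

Fix $\sigma<s$ in the same component of $S$. We shall assign ranges to the gap positions so that Lemma \ref{Lmass} applies. For irrational $y$ we shall also ensure that $|T^nx-y|$ is bounded away from $0$ whenever $n+1$ lies in a gap. By Lemma \ref{Lblock}(2), the resulting set $K$ then has the required approximation properties, and $\dim_HK\ge\sigma$. A union over a sequence $\sigma\uparrow s$ proves the proposition.

\smallskip
\underline{\textsc{Case 1:} $s>\frac12$.}
Choose $H$ with $P_H(\sigma)>P(s)$. Let $R$ be large, and let $d\le R+1$ be a positive integer that is not among the first $R$ partial quotients of $y$. In each gap assign the range $\{d\}$ to the last position and to every $R$-th position before it. Assign $\{1,\ldots,H\}$ to the other positions. If $n+1$ lies in a gap, then $d$ occurs among the first $R$ digits of $T^nx$. For irrational $y$, Lemma \ref{Lstab}(2) then gives $|T^nx-y|>Q_{R+6}^{-2}$.

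By \eqref{eq} and \eqref{eP}, the sum of $q(w)^{-2\sigma}$ over the words allowed on $f$ consecutive gap positions is at least
$$e^{fP_H(\sigma)}\big(16(R+1)^2e^{P_H(\sigma)}\big)^{-f/R-1}\gg e^{fP(s)},$$
once $R$ is fixed large enough. By Lemma \ref{Lblock}(1), there is therefore a constant $c>0$ such that
$$Z_{t_k}\gg e^{F_kP(s)}\prod_{k_0\le j<k}c\,u_j^{-3}e^{-\sigma u_j+(1-\sigma)h(u_j)}.$$
For large $j$ the $j$-th factor is at least $e^{-su_j+(1-s)h(u_j)}$. So \eqref{egap} and \eqref{esched} give
$$Z_{t_k}\gg\exp\Big(P(s)\Big(t_k-\sum_{j<k}(B_s(u_j)+j)\Big)\Big)\ge e^{su_k}.$$
For $t_k\le n<t_{k+1}$, we use Lemma \ref{Lblock}(1) again, together with the bound $\delta(J_{n+1})\gg1$ in the gaps. This gives
$$Z_n\delta(J_{n+1})^\sigma\gg Z_{t_k}u_k^{-3}e^{-\sigma u_k}\gg1,$$
which is \eqref{emass}.

\smallskip
\underline{\textsc{Case 2:} $s<\frac12$.}
Put $\theta=1/s-1$ and choose $\theta<\beta<1/\sigma-1$. Fix a positive integer $D$, with $D>2/y$ if $y$ is irrational. Assign to the $f$-th gap position the range $\{D_f,\ldots,2D_f-1\}$, where $D_f=D\lceil\exp(\beta^f)\rceil$. For irrational $y$ we then have $T^nx<y/2$ whenever $n+1$ lies in a gap.

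By \eqref{esched} and \eqref{egap}, $u_k\le\theta^{F_k}$. Let $F$ be the number of gap positions up to $n$. The blocks with $t_k\le n$ have distinct values $F_k\le F$, so their $u_k$ sum to $O(\theta^F)$. We estimate $Z_n\delta(J_{n+1})^\sigma$ factor by factor, using \eqref{eq}. By Lemma \ref{Lblock}(1), each of these blocks contributes at least $e^{-O(u_k)}$. This includes the factor $\delta(J_{n+1})^\sigma$ when $n+1$ lies in a block. The $f$-th gap position contributes $\gg D_f^{1-2\sigma}$. If $n+1$ lies in a gap, then $\delta(J_{n+1})=1/(2D_{F+1})$. Altogether,
\begin{align*}
\log\big(Z_n\delta(J_{n+1})^\sigma\big)&\ge(1-2\sigma)\sum_{f\le F}\beta^f-\sigma\beta^{F+1}-O(\theta^F)\\
&\ge\Big(\frac{1-2\sigma}{\beta-1}-\sigma\Big)\beta^{F+1}-O(\theta^F).
\end{align*}
The coefficient of $\beta^{F+1}$ is positive because $\beta<1/\sigma-1$. As $\beta>\theta$, this proves \eqref{emass}.
\end{proof}

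\subsection{Choice of the times}\label{Stimes}
Suppose that $s(y,\psi)>0$. By Lemma \ref{Lthin} with $c=0$, there are $s\in S$ arbitrarily close to $s(y,\psi)$, and sequences $N_1<N_2<\cdots$, such that the numbers $u_k=\Psi(N_{k+1})$ satisfy
$$A_s(u_k)+\sum_{j<k}B_s(u_j)+k^2\le N_k.$$
Put
$$t_k'=\lceil A_s(u_k)\rceil+\sum_{j<k}\big(\lceil B_s(u_j)\rceil+j+1\big).$$
Then $N_k-t_k'\to\infty$. We postpone the visits by setting
$$t_k=t_k'+\min_{i\ge k}(N_i+1-t_i').$$
The minimum is nondecreasing in $k$ and eventually positive, so \eqref{esched} holds. Also $t_k\le N_k+1$, with equality for infinitely many $k$.

Let $x$ lie in the set given by Proposition \ref{Plow}. For large $k$ and $N_k<N\le N_{k+1}$,
$$M_N(x)\ge M_{t_k}(x)>u_k\ge\Psi(N).$$
Hence $x\in\U(y,\psi)$, and $\dim_H\U(y,\psi)\ge s$. Together with Corollary \ref{Cup}, this proves Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}

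(1) The lower bound follows from Theorem \ref{T1}. For the upper bound we may assume that the supremum is less than $1$, so that $\inf\psi=0$ for all $\psi\in\mathcal F$. If $s\in S$ exceeds the supremum, then by Corollary \ref{Cup} the whole union lies in $X_s\cup X'$. This set has dimension at most $s$.

(2) Consider the points $x$ constructed in Section \ref{Stimes}. For the infinitely many $k$ with $t_{k+1}=N_{k+1}+1$, Proposition \ref{Plow} gives $M_{N_{k+1}}(x)\le\Psi(N_{k+1})+o(1)$. By \eqref{eU}, $x\notin\U(y,c\psi)$ for every $c<1$.

(3) Put $\Lambda_N=-\log|I_N(y)|$, so that $\hat\nu(x)=\liminf_NM_N(x)/\Lambda_N$. Let $\mathcal F$ be the family of all $\psi$ with $-\log\psi(N)\sim\hat\nu\Lambda_N$. If $\hat\nu(x)\ge\hat\nu$, then $x\in\U(y,\psi)$ for
$$\psi(N)=\exp\big(1-\min\{M_N(x),\hat\nu\Lambda_N\}\big),$$
and this function lies in $\mathcal F$. Thus $\{x\colon\hat\nu(x)\ge\hat\nu\}=\bigcup_{\psi\in\mathcal F}\U(y,\psi)$. Moreover $\U(y,\psi)\setminus\U(y,\psi/2)\subset E(\hat\nu)$ for $\psi\in\mathcal F$. Now apply (1) and (2).\qed

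\section{Proofs of Theorems \ref{T3} and \ref{T4}}

\begin{lem}\label{Llin}
Suppose that $A_s(\Psi(N))\sim aN$ and $B_s(\Psi(N))\sim bN$, with $a,b>0$. Then $s$ is admissible if $\sqrt a+\sqrt b<1$, and is not admissible if $\sqrt a+\sqrt b>1$.
\end{lem}

\begin{proof}
The function $f(\theta)=a\theta+b\theta/(\theta-1)$ on $(1,\infty)$ has minimum $(\sqrt a+\sqrt b)^2$. If $f(\theta)<1$, then $N_k=\lfloor\theta^k\rfloor$ satisfies \eqref{eadm} for large $k$. Conversely, assume \eqref{eadm}, and put $\theta=\limsup_kN_{k+1}/N_k\le1/a$. Then
$$\liminf_{k\to\infty}\frac1{N_k}\sum_{j\le k}N_j\ge\sum_{i\ge0}\theta^{-i}.$$
Dividing \eqref{eadm} by $N_k$ and taking the upper limit, we find that $\theta>1$ and $f(\theta)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) We may assume that $\Psi$ is unbounded. Indicate the target by a superscript. The term $k^2$ in \eqref{estrong} shows that if $B_s^y\le B_s^{y'}+O(1)$ for each $s\in S$, then $s(y,\psi)\ge s(y',\psi)$. For $y'=\frac{\sqrt5-1}2$ we have $\ell_y\le\ell_{y'}$, and $h_{y'}$ is bounded. This gives the left inequality. Next, $\ell_0=0$ and $h_0(u)=u$, so $B_s^0\le B_s^y$. For rational $y$ we also have $\ell_y=O(1)$ and $h_y(u)=u-O(1)$, so $B_s^y\le B_s^0+O(1)$.

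(2) Put $\lambda=\tau/(2g)$. We have $\Psi(N)\sim\tau N$, $\ell(\Psi(N))=(\lambda+o(1))N$ and $h(u)=o(u)$. If $\lambda>1$, then $B_s(\Psi(N))>N$ for large $N$, and no $s$ is admissible. For $s>\frac12$, Lemma \ref{Llin} applies with $a=\tau s/P(s)$ and $b=\lambda+a$. If $\lambda=1$, no such $s$ is admissible. If $\lambda<1$, then $\sqrt a+\sqrt{\lambda+a}$ increases with $s$, and equals $1$ exactly when $4a=(1-\lambda)^2$.

(3) Apply Lemma \ref{Llin} with $a=\tau s/P(s)$ and $b=\tau(2s-1)/P(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{eI}, $0\le\Psi(N)-2\hat\nu\log Q_N\le\hat\nu\log2$.

(1) Here $B_s(\Psi(N))\ge\ell(\Psi(N))\ge N$, so \eqref{eadm} fails for $k\ge2$.

(2) Apply Theorem \ref{T3}(2) with $\tau=2g\hat\nu$, and Theorem \ref{T2}(3).

(3) Since $\Psi(N)/N\to\infty$, no $s>\frac12$ is admissible. Let $s<\frac12$, $L=\log(1/s-1)$ and $\eta=|\log\hat\nu|$. We have $\log(\Psi(N)/2)=N^\gamma-\eta+o(1)$, and hence $\ell(\Psi(N))^\gamma=N^\gamma-\eta+o(1)$. Therefore
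$$A_s(\Psi(N))\sim\frac{N^\gamma}L,\qquad N-\ell(\Psi(N))\sim\frac\eta\gamma N^{1-\gamma}.$$
For a sequence $N_1<N_2<\cdots$ put
$$\Delta=\limsup_{k\to\infty}N_k^{\gamma-1}\Big(\frac{N_{k+1}^\gamma}L+\sum_{j<k}N_j\Big).$$
Then \eqref{eadm} implies $\Delta\le\eta/\gamma$, and $\Delta<\eta/\gamma$ implies \eqref{eadm} for large $k$. If $\Delta<\infty$, then
\begin{equation}\label{egold}
N_k^{1/(1-\gamma)}\ll N_{k+1}\ll N_k^{(1-\gamma)/\gamma}.
\end{equation}
This forces $\gamma\le(1-\gamma)^2$, that is, $\gamma\le\varphi^{-2}$. So the dimension is $0$ for $\gamma>\varphi^{-2}$.

If $\gamma<\varphi^{-2}$, take $N_1=2$ and $N_{k+1}=\lceil N_k^\theta\rceil$, with $\frac1{1-\gamma}<\theta<\frac{1-\gamma}\gamma$. Then $\Delta=0$, and every $s<\frac12$ is admissible.

If $\gamma=\varphi^{-2}$, both exponents in \eqref{egold} equal $\varphi$. When $\Delta<\infty$, the number $K=\limsup_kN_{k+1}/N_k^\varphi$ lies in $(0,\infty)$. Keeping only the term $j=k-1$ of the sum gives
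$$\Delta\ge K^\gamma/L+K^{\gamma-1}.$$
For any $K>0$, equality is attained by $N_{k+1}=\lceil KN_k^\varphi\rceil$ with $N_1$ large. The right side is least at $K=\varphi L$, where it equals $\gamma^{-1}(\varphi L)^{-1/\varphi}$. So $s$ is admissible if $L>\varphi^{-1}\eta^{-\varphi}$, and is not if $L<\varphi^{-1}\eta^{-\varphi}$. Since $s=(1+e^L)^{-1}$, the formula follows.
\end{proof}

\section{Proof of Theorem \ref{T5}}

The invariance of the Gauss measure and the Borel--Cantelli lemma show that $E(0,0)$ has full measure. Assume from now on that $\nu>0$. Then $E(\hat\nu,\nu)\subset X\cup X'$, and for $x\in X$
$$\hat\nu(x)=\liminf_{N\to\infty}\frac{M_N(x)}{2gN},\qquad\nu(x)=\limsup_{N\to\infty}\frac{M_N(x)}{2gN}.$$
Define $\kappa\in[0,\infty]$ by $1/\kappa=1/\hat\nu-1/\nu$. The cases of positive dimension in the theorem are those with $\kappa\le1$. We have $\ell(u)\sim u/(2g)$ and $h(u)=o(u)$. So for $s>\frac12$ and $\omega=2gs/P(s)$,
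$$A_s(u)=\omega\frac u{2g},\qquad B_s(u)\sim(1+\omega)\frac u{2g}.$$
When $\nu<\infty$ and $\kappa<1$, the equation in the theorem is equivalent to
\begin{equation}\label{ejoint}
\omega\nu+(1+\omega)\kappa=1,
\end{equation}
whose left side increases with $s$.

\subsection{Upper bound}
Let $s\in S$ and $x\in E(\hat\nu,\nu)\cap X\setminus X_s$. Take $n_k$ and $v_k$ from Proposition \ref{Pup}, and put $l_k=v_k/(2g)$. Since $M_{n_k}(x)\sim v_k=M_{n_{k+1}-1}(x)$, we have $\limsup_kl_k/n_k=\nu$ and $\liminf_kl_k/n_{k+1}\ge\hat\nu$. Hence
$$\liminf_{k\to\infty}\frac{l_k}{n_{k+1}-n_k}\ge\kappa.$$
If $\kappa>1$, the summands in \eqref{ebudget} eventually vanish, which is impossible. So in that case $E(\hat\nu,\nu)\subset X_s\cup X'$ for all $s\in S$, and the dimension is $0$.

If $\kappa\le1$ and $s>\frac12$, dividing \eqref{ebudget} by $n_k$ gives
$$\omega\nu\le\big(1-(1+\omega)\kappa\big)^+.$$
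This requires that $\nu<\infty$, that $\kappa<1$, and that $s$ be at most the root of \eqref{ejoint}. For every other $s>\frac12$ we conclude that $E(\hat\nu,\nu)\subset X_s\cup X'$. This gives the remaining upper bounds.

\subsection{Lower bound}
Let $\kappa\le1$. Put $t_1=1$, and define
$$l_k=\lceil\min\{\nu,k\}\,t_k\rceil,\qquad t_{k+1}=\max\Big\{t_k+l_k+k+\Big\lceil\frac{t_k}k\Big\rceil,\ \Big\lceil\frac{l_k}{\max\{\hat\nu,1/k\}}\Big\rceil\Big\},$$
and $u_k=2\log Q_{l_k}$. Then $\ell(u_k)=l_k$, the sequence $t_k$ grows at least exponentially, and $t_{k+1}=O(k^2t_k)$. Also
$$\frac{l_k}{t_k}\to\nu,\qquad\frac{t_{k+1}}{l_k}\to\max\Big\{1+\frac1\nu,\frac1{\hat\nu}\Big\}=\frac1{\hat\nu}.$$
The first inequality in \eqref{esched} holds by construction. The second holds for every $s<\frac12$ and all large $k$, because
$$t_k-\sum_{j<k}(l_j+j)\ge\frac{t_{k-1}}{k-1}\quad\text{and}\quad A_s(u_k)=O(\log t_k).$$
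Suppose now that $\nu<\infty$, $\kappa<1$ and $s>\frac12$. Since $l_k/(t_{k+1}-t_k)\to\kappa$, the Stolz--Ces\`aro theorem gives
$$\frac1{t_k}\Big(A_s(u_k)+\sum_{j<k}\big(B_s(u_j)+j\big)\Big)\to\omega\nu+(1+\omega)\kappa.$$
So \eqref{esched} holds for every such $s$ below the root of \eqref{ejoint}.

For each of these values of $s$, Proposition \ref{Plow} provides a set of dimension at least $s$ on which $M_N(x)=u_k+o(1)$ for $t_k\le N<t_{k+1}$. As $u_k\sim2gl_k$, this set lies in $E(\hat\nu,\nu)$. The proof is complete.\qed

\begin{thebibliography}{99}

\bibitem{BL} Y. Bugeaud and L. Liao, \emph{Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1--22.

\bibitem{Fa} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem{FLWW} A.-H. Fan, L. Liao, B.-W. Wang and J. Wu, \emph{On Khintchine exponents and Lyapunov exponents of continued fractions}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 73--109.

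\bibitem{FMZ} L. Fang, C. G. Moreira and Y. Zhang, \emph{Fractal geometry of continued fractions with large coefficients and dimension drop problems}, arXiv:2409.00521.

\bibitem{KS} M. Kesseb\"ohmer and B. O. Stratmann, \emph{A multifractal analysis for Stern--Brocot intervals, continued fractions and Diophantine growth rates}, J. Reine Angew. Math. \textbf{605} (2007), 133--163.

\bibitem{Kh} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{KKP} M. Kirsebom, P. Kunde and T. Persson, \emph{Shrinking targets and eventually always hitting points for interval maps}, arXiv:1903.06977.

\bibitem{KKR} D. Kleinbock, I. Konstantoulas and F. K. Richter, \emph{Zero-one laws for eventually always hitting points in rapidly mixing systems}, arXiv:1904.08584.

\bibitem{LWWX} B. Li, B.-W. Wang, J. Wu and J. Xu, \emph{The shrinking target problem in the dynamical system of continued fractions}, Proc. London Math. Soc. \textbf{108} (2014), 159--186.

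\bibitem{Lu} T. {\L}uczak, \emph{On the fractional dimension of sets of continued fractions}, Mathematika \textbf{44} (1997), 50--53.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov Systems: Geometry and Dynamics of Limit Sets}, Cambridge University Press, 2003.

\bibitem{TZ} B. Tan and Q.-L. Zhou, \emph{Uniform Diophantine approximation and run-length function in continued fractions}, Ergodic Theory Dynam. Systems \textbf{45} (2025), 1246--1280; arXiv:2301.05855.

\bibitem{WL} B. Wang and B. Li, \emph{Metric results for the eventually always hitting points and level sets in subshift with specification}, arXiv:2312.05446.

\bibitem{WW} B.-W. Wang and J. Wu, \emph{Hausdorff dimension of certain sets arising in continued fraction expansions}, Adv. Math. \textbf{218} (2008), 1319--1339.

\bibitem{Wu} W. Wu, \emph{Uniform Diophantine approximation related to beta-transformations}, arXiv:2005.14538.

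\bibitem{WZ} W. Wu and L. Zheng, \emph{Dimension theory of Diophantine approximation related to $\beta$-transformations}, arXiv:1907.13031.

\bibitem{Zh} X. Zhang, \emph{Hausdorff dimension of the set of eventually always hitting points on a self-conformal set}, arXiv:2311.06014.

\end{thebibliography}

\end{document}
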